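\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\pdo{\psi{\rm do}}
\def\Ci{C^\infty}
\def\e{\varepsilon}
\def\ol{\overline}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\res{\operatorname{res}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\fp{\operatorname*{f.p.}}
\def\dres{{\det}_{\rm res}\,}
\def\dz{{\det}_{\zeta}\,}
\def\dF{{\det}_{F}}
\def\Hh{{\mathcal H}}
\def\Ss{{\mathcal S}}

\begin{document}

\title{The Determinants of a Wave Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

The residue determinant and the zeta determinant are constructed here for operators which are not elliptic. Scott's residue determinant extends, as a multiplicative local invariant, to a semigroup containing operators of real principal type. For a wave operator it is computed both by a Hadamard coefficient and by the evolution of positive frequency solutions.

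The zeta determinant requires causality. We prove that, as a function of a complex metric, it extends continuously to metrics containing a globally hyperbolic Lorentzian region with compact Cauchy surface. The dimension is arbitrary, and the metrics need be neither stationary nor analytic. The boundary value obeys the Schwinger--DeWitt formula: up to a normalization independent of the intervening spacetime, its modulus is the reciprocal of the probability that no particles are created.

\section{Definition and Properties of the Determinants}

Let $E$ be a vector bundle over a closed manifold $M$ of dimension $n\geq 2$. We consider classical pseudodifferential operators ($\pdo$s) $P$ on $\Ci(E)$ whose principal symbol is a scalar function $p$. In a local trivialization, the $n$th term after the leading one in the symbol of $(P-\lambda)^{-1}$ has the form $\sum_{k=1}^{2n}d_k\,(p-\lambda)^{-k-1}$, where the $d_k$ are polynomials in the derivatives of the symbol of $P$. Put
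\[
\ell(P)=-\sum_{k=1}^{2n}\frac{d_k}{k\,p^k}\ .
\]
If $P$ is elliptic with a principal angle, $\ell(P)$ is the term of degree $-n$ in the symbol of $\log P$. The residue determinant of Scott \cite{Sc} is then given by
\begin{equation}\label{e:scott}
\log\dres P=\frac1{(2\pi)^n}\int_M\int_{|\xi|=1}\tr\ell(P)\,dS(\xi)\,dx\ .
\end{equation}
It is proved in \cite{Sc} that $\log\dres$ is additive on products when the factors and the product have principal angles, and that for $P$ of order $\alpha>0$
\begin{equation}\label{e:zeta0}
\log\dres P=-\alpha\,(\zeta(P,0)+{\rm h}_0(P))\ ,
\end{equation}
where ${\rm h}_0(P)$ is the algebraic multiplicity of the eigenvalue $0$.

For a wave operator $p$ vanishes on the light cone. The integral \eqref{e:scott} diverges, and the elliptic construction of $\zeta(P,s)$ is not available. We deal first with \eqref{e:scott}.

Fix a vector field $v$ on the cosphere bundle $S^*M$ of a Riemannian metric, and regard principal symbols as functions on $S^*M$. On functions and densities put
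\[
T_\e=\sum_{k=0}^J\frac{(i\e L_v)^k}{k!}\ ,
\]
where $L_v$ is the Lie derivative. A function $f$ is {\em $v$-elliptic} if there are $m\in\mathbb N$ and $c>0$ such that
\[
|T_\e f|\geq c\,\e^m\qquad (0<\e\leq c)
\]
for $J=m$. The same then holds for each $J\geq m$, with a smaller $c$. A family is {\em uniformly} $v$-elliptic if $m,c$ can be chosen independently of the parameters. Parameters will always range over a compact cube. Products of $v$-elliptic functions are $v$-elliptic. For a smooth density $\omega$ the limit
\begin{equation}\label{e:bv}
\langle\omega/f\rangle_v=\lim_{\e\to0+}\int_{S^*M}\frac{T_\e\omega}{T_\e f}
\end{equation}
exists when $J$ is large (Lemma~\ref{l:bv}).

\begin{defn}
The operator $P$ is admissible if $p$ is $v$-elliptic and $T_\e p$ has a continuous logarithm for small $\e>0$. Its residue determinant is defined by \eqref{e:scott}, using a partition of unity on $M$ and interpreting each integral as in \eqref{e:bv}.
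\end{defn}

\begin{thm}\label{t:mult}
The number $\log\dres P$ is independent of the local choices, and agrees with Scott's when $P$ is elliptic with a principal angle. It is smooth along smooth families of admissible operators with uniformly $v$-elliptic symbols. Admissible operators form a semigroup, on which
\begin{equation}\label{e:mult}
\log\dres(PP')=\log\dres P+\log\dres P'\ .
\end{equation}
\end{thm}

\noindent{\bf Example.} Suppose that $\im p\geq0$, and that $dp\neq0$ where $p=0$. Choose $v$ with $v(\re p)>0$ at the zeros of $p$, for instance the gradient of $\re p$. Take $J=1$. Near the zeros $\im T_\e(p+is)\geq s+c\e$, while away from them $|p+is|\geq|p|\geq c$. So $p+is$, $0\leq s\leq1$, is uniformly $v$-elliptic, $P$ is admissible, and
\begin{equation}\label{e:i0}
\log\dres P=\lim_{s\to0+}\log\dres(P+isA)
\end{equation}
for any $A$ with principal symbol $|\xi|^\alpha$. In particular the result does not depend on $v$. This covers real principal type. Theorem~\ref{t:mult} also applies to powers of $P$, which have multiple characteristics.

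\medskip

From now on $P$ is a second order differential operator whose principal symbol is written as
\[
p=\gamma/\mu\ ,
\]
with $\gamma$ a complex quadratic form on $T^*M$ and $\mu$ a complex function. The function $\mu$ is part of the data. The lower order terms of $P$ are arbitrary. We use the $\Ci$ topology on the coefficients of the pair $(\mu P,\mu)$.

Call $P$ {\em accretive} if $\re\gamma$ is positive definite and $\re\mu>0$. Then $P$ is elliptic with principal angle $\pi$, and so has a zeta determinant $\dz P$. Call $P$ {\em weakly accretive} if $\re\gamma\geq0$, $\re\mu\geq0$, $\gamma$ is everywhere nondegenerate, and $\mu$ has no zeros. There is an associated complex metric and volume density
\begin{equation}\label{e:metric}
g=\mu\,\gamma^{-1},\qquad \sqrt g=\mu^{n/2}(\det\gamma)^{-1/2}\ ,
\end{equation}
the branches being continued from positive $\mu$ and $\gamma$.

\medskip

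\noindent{\bf Example.} For the Laplacian of a complex metric $g$, take $\mu$ to be the volume element, relative to a fixed positive density, and $\gamma=\mu g^{-1}$. Accretivity is then the condition of Kontsevich and Segal \cite{KS} in form degrees $0$ and $1$, so it holds for all their allowable metrics. For
\begin{equation}\label{e:lapse}
g=N^2dt^2+h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt)
\end{equation}
with $h$ Riemannian and $\beta$ real, we have $\mu=N\sqrt h$ and
\[
\gamma=\sqrt h\,\big(N^{-1}(\tau-\beta\cdot\xi)^2+N|\xi|_h^2\big)\ .
\]
The operator is accretive if $\re N>0$. If $N=i|N|$ the metric is Lorentzian, the operator is a weakly accretive wave operator, and $\sqrt g\,dx=i\,d{\rm vol}_g$.

\medskip

Let $a_j(P)$ be the local heat coefficients, normalized by $a_0=I$, with $a_{n/2}=0$ for odd $n$. They are universal polynomials in $g$ and in the derivatives of the coefficients of $P$ \cite{Gi}, so they are defined whenever $p$ is nondegenerate. In Lorentzian signature they are, up to normalization, the Hadamard coefficients on the diagonal.

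\begin{prop}\label{p:hadamard}
A weakly accretive operator is admissible for a suitable $v$. For the choice \eqref{e:i0} applied to the symbol $i\gamma$,
\begin{equation}\label{e:hadamard}
\log\dres P=-\frac{2}{(4\pi)^{n/2}}\int_M\tr a_{n/2}(P)\,\sqrt g\,dx\ .
\end{equation}
\end{prop}

No global condition on the light rays enters here. The zeta determinant behaves differently.

\medskip

\noindent{\bf Example.} On $(\mathbb R/\mathbb Z)\times(\mathbb R/2\pi\mathbb Z)$ let $P=N^{-2}D_t^2+(D_x+\frac12)^2$, where $D=-i\partial$ and $N$ is constant. For $\re N>0$
\[
\dz P=e^{N/12}\prod_{j\geq1}\big(1-e^{-N(j-1/2)}\big)^4\ .
\]
This is unbounded as $N=2\pi i+\e$ tends to the Lorentzian value $2\pi i$. In the limiting spacetime the light rays never reach a region where $P$ is elliptic.

\medskip

Fix an open collar $C=I\times\Sigma\subset M$, where $I$ is an interval with coordinate $t$ and $\Sigma$ is a closed manifold, not necessarily connected.

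\begin{defn}\label{d:causal}
A weakly accretive operator is causal if $\re\gamma$ is positive definite on $M\setminus C$ and the following hold on $C$:
\begin{enumerate}
\item $\gamma(dt)\neq0$, and $\tau\mapsto\gamma(\tau,\xi)$ has distinct roots for $\xi\in T^*\Sigma\setminus0$;
\item $g(z)\neq0$ for all real $z\in T\Sigma\setminus0$.
\end{enumerate}
\end{defn}

Conditions (1) and (2) hold wherever $\re\gamma>0$. They also hold wherever $g$ is Lorentzian and the slices $\{t\}\times\Sigma$ are spacelike. Any spacetime $[0,1]\times\Sigma$ with spacelike slices is part of a causal metric on $S^1\times\Sigma$: extend \eqref{e:lapse}, turning $N$ into the right half-plane outside $[0,1]$. The causal operators are relatively open in the convex set $\{\re\gamma\geq0,\ \re\mu\geq0\}$, and the accretive operators are dense among them.

Our main result is the following.

\begin{thm}\label{t:wick}
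The zeta determinant has a unique continuous extension from accretive to causal operators. The extension is smooth along smooth families. It is nonzero exactly when $P$ is bijective on $\Ci(E)$. In that case, with $G$ the kernel of $P^{-1}$, one has along any smooth causal family
\begin{equation}\label{e:variation}
\frac{d}{d\theta}\log\dz P=\int_M\ \lim_{y\to x}\ \tr\dot P_x\big(G(x,y)-\Hh(x,y)\big)\,dx\ .
\end{equation}
Here $\Hh$ is the local Hadamard kernel \eqref{e:H}. For $x\in C$ the limit is taken within the time slice through $x$.
\end{thm}

Thus all Wick rotations through accretive operators converge, and they have the same limit. Passing to the limit in \eqref{e:zeta0} shows that the residue determinant is still the scaling anomaly:
\[
\dz(cP)=c^{-\frac12\log\dres P}\,\dz P\qquad(c>0)\ .
\]

To interpret the boundary value, let $E$ be the trivial line bundle and suppose that
\[
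M=M_-\cup([0,1]\times\Sigma)\cup M_+\ ,
\]
where the disjoint caps $M_-$ and $M_+$ are attached at $t=0$ and $t=1$. Let
\begin{equation}\label{e:scalar}
Pu=-\mu^{-1}\operatorname{div}(\gamma\,du)+Vu
\end{equation}
be causal, the divergence being taken with respect to a fixed positive density. We assume:
\begin{enumerate}
\item[(a)] on the slab $[0,1]\times\Sigma$, the pair $(\gamma,\mu)$ is that of a Lorentzian metric \eqref{e:lapse} with $N=i|N|$, and $V$ is real;
\item[(b)] off the slab, $\re\gamma>0$ and $\re(\mu V)>0$.
\end{enumerate}
For example, (b) holds for an allowable metric and a positive constant $V$.

Let $\Ss$ be the space of smooth complex solutions of $Pu=0$ on the slab. Let $\Lambda_\pm\subset\Ss$ consist of those which extend to smooth solutions over $M_\pm$. We shall see that the conserved Hermitian form
\[
q(u)=\re\int_{\{t\}\times\Sigma}\bar u\,\gamma(dt,du)
\]
is positive on $\Lambda_-$ and negative on $\Lambda_+$, and that
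\begin{equation}\label{e:Z}
\Ss=\Lambda_-\oplus\ol{\Lambda_-}\ ,\qquad \Lambda_+=\{w+Zw \mid w\in\ol{\Lambda_-}\}
\end{equation}
for a smoothing operator $Z:\ol{\Lambda_-}\to\Lambda_-$. We give these two spaces the norm $|q|^{1/2}$, and write $\dF$ for the Fredholm determinant.

\begin{thm}\label{t:unitary}
Under assumptions {\rm (a)} and {\rm (b)}, the number
\begin{equation}\label{e:unitary}
|\dz P|^2\ \dF(I-ZZ^*)
\end{equation}
is positive. It is unchanged by every modification of the metric and of $V$ which preserves {\rm (a)} and is supported in a compact subset of $(0,1)\times\Sigma$.
\end{thm}

The subspaces $\Lambda_\mp$ define the in and out vacua of the quantized real scalar field. By Berezin's formula for Gaussian states \cite{Be}, the transition probability between them is $\dF(I-ZZ^*)^{1/2}$. So Theorem~\ref{t:unitary} says that
\begin{equation}\label{e:schwinger}
|\dz P|^{-1/2}=c\ |\langle{\rm out}\,|\,{\rm in}\rangle|\ ,
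\end{equation}
with $c$ independent of the interior of the spacetime. No local anomaly appears in the modulus.

\begin{rem}
[1] As a formal identity, \eqref{e:schwinger} goes back to Schwinger and DeWitt; see \cite{DW}. Its right side was put on a rigorous footing by Wald \cite{Wa}. Complex metrics were used to define Feynman propagators by Candelas and Raine \cite{CR}. Kontsevich and Segal \cite{KS} propose obtaining Lorentzian field theories as boundary values of holomorphic functions of an allowable metric; their treatment of the boundary uses real-analytic spacetimes. Theorems \ref{t:wick} and \ref{t:unitary} give the existence of the boundary value, and its agreement with unitary evolution, for the partition function of a free scalar field and smooth metrics.

[2] Dang and Wrochna \cite{DaW1,DaW2} construct complex powers of the wave operator on certain noncompact spacetimes, and identify the poles of their diagonal kernels with Hadamard coefficients and with a dynamical residue. This is the closest antecedent of Theorem~\ref{t:mult} and Proposition~\ref{p:hadamard}. The $v$-ellipticity condition is a smooth variant of the microhyperbolicity of Kashiwara and Kawai \cite{KK}. For Riemannian metrics, the agreement between zeta regularization and point splitting in \eqref{e:variation} is known \cite{KV,Mo}.

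[3] The extension in Theorem~\ref{t:wick} is a limit of zeta determinants. We do not construct complex powers of the limiting operator, and we do not treat noncompact Cauchy surfaces.
\end{rem}

The residue determinant also has a dynamical meaning. On $C$ the equation $Pu=0$ splits, modulo smoothing operators, into two equations $D_tu=B_\pm(t)u$, where the $B_\pm(t)$ are first order $\pdo$s on $\Sigma$; see \eqref{e:riccati}. In the Lorentzian case $B_+$ governs the positive frequency solutions. Write $\res$ for the residue trace.

\begin{thm}\label{t:evolution}
Let $P,P'$ be joined by a smooth causal family which is constant outside a compact subset of $C$. Then
\begin{equation}\label{e:evolution}
\log\dres P-\log\dres P'=-i\int_I\res\big(B_+(t)-B_+'(t)\big)\,dt\ .
\end{equation}
\end{thm}

For an application, let $n=4$ and let $P'$ be the conformally coupled scalar wave operator on a slab $[0,1]\times\Sigma$ with spacelike slices. Let $P=P'+V$, with $V$ real and supported in the open slab. If $U,U'$ are the evolution operators of $B_+,B_+'$ from $t=0$ to $t=1$, then $S=U'^{-1}U$ is, modulo smoothing operators, the positive frequency part of the scattering operator.

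\begin{cor}\label{c:transparent}
The operator $S-I$ is a $\pdo$ of order $-1$ on $\Sigma$, and
\[
\log\dres S=\frac{i}{16\pi^2}\int V^2\,d{\rm vol}_g\ .
\]
In particular, if $S-I$ has order less than $-3$ then $V=0$.
\end{cor}

This holds even when $V$ integrates to zero along every light ray, as many nonzero potentials do on a long slab in $\mathbb R\times S^3$.

\section{Preliminaries}

We begin with the boundary values \eqref{e:bv}. The argument is the usual one with almost analytic extensions (cf.\ \cite{Ho}, \S3.1).

\begin{lem}\label{l:bv}
For large $J$ the limit \eqref{e:bv} exists and depends only on $v$ and the fraction $\omega/f$. It is the ordinary integral if $f$ has no zeros. It is smooth in parameters if $\omega$ and $f$ are, and $f$ is uniformly $v$-elliptic.
\end{lem}

\begin{proof}
Since $\partial_\e T_\e=iL_vT_\e+O(\e^J)$,
\[
\frac{d}{d\e}\int\frac{T_\e\omega}{T_\e f}=i\int L_v\Big(\frac{T_\e\omega}{T_\e f}\Big)+O(\e^{J-2m})=O(\e^{J-2m})\ .
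\]
This gives convergence, uniformly in parameters. Increasing $J$ changes the integrand by $O(\e^{J+1-2m})$. Since $T_\e$ is multiplicative up to $O(\e^{J+1})$, the limit depends only on the fraction. For the same reason, the derivative of the integral in \eqref{e:bv} with respect to a parameter converges uniformly to $\langle(\dot\omega f-\omega\dot f)/f^2\rangle_v$. Smoothness follows by iteration. The case of $f$ without zeros is clear.
\end{proof}

Next, let $P$ be accretive, let $K$ be a smoothing operator, and put $A=P+K$. Only finitely many eigenvalues of $A$ lie in a thin sector around the negative axis. If $A$ is invertible, the complex powers $A^{-s}$ are defined using a cut in this sector \cite{Se}, and $\dz A=\exp(-\zeta'(A,0))$ does not depend on that cut. Otherwise $\dz A=0$. Along a smooth family of invertible operators one has the standard formula \cite{Fo,KV}
\begin{equation}\label{e:forman}
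\frac{d}{d\theta}\log\dz A=\fp_{s=0}\,\Tr(\dot A\,A^{-1-s})\ ,
\end{equation}
where f.p.\ is the constant Laurent coefficient. Suppose that $K$ has finite rank and $P+K$ is invertible. Applying \eqref{e:forman} to $P+zK$ gives
\begin{equation}\label{e:finite}
\dz P=\dz(P+K)\ \dF\big(I-K(P+K)^{-1}\big)\ .
\end{equation}
Both sides vanish when $P$ is not invertible.

In a local trivialization the symbol of $A^{-1-s}$ is asymptotic to $\sum_{j\geq0}\sigma_j$, where
\[
\sigma_j=\sum_{2k-|\nu|=j}c_{k\nu}(x,s)\,(i\xi)^\nu\,p^{-1-s-k}\ .
\]
Each sum is finite. Write $P=\sum p_\nu(x)\partial^\nu$. In the variable $i\xi$ the composition formula for symbols has rational coefficients. The resolvent recursion therefore shows that $c_{k\nu}$ is a polynomial {\em with rational coefficients} in $s$ and the derivatives of the $p_\nu$.

For generic $\lambda$, the inverse Fourier transform of the homogeneous distribution $p(x,\cdot)^{-\lambda}$ is
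\begin{equation}\label{e:riesz}
F_\lambda(x,z)=\frac{\Gamma(n/2-\lambda)}{4^\lambda\pi^{n/2}\Gamma(\lambda)}\ \sqrt{g}\ g_x(z)^{\lambda-n/2}\ ,
\end{equation}
where $\arg g_x(z)=\arg\mu+\arg\gamma^{-1}(z)$. For positive $\gamma,\mu$ this is the Riesz formula, and both sides are holomorphic in $(\gamma,\mu)$. Define, for $x\neq y$,
\begin{equation}\label{e:H}
\Hh(x,y)=\fp_{s=0}\sum_{2k-|\nu|\leq n}c_{k\nu}(x,s)\,(\partial_z^\nu F_{1+s+k})(x,x-y)\ .
\end{equation}
This explicit expression makes sense for weakly accretive $P$ wherever $g_x(x-y)\neq0$.

\begin{lem}\label{l:split}
Let $P$ be accretive, let $A=P+K$ be invertible, and let $G$ be the kernel of $A^{-1}$. Then $G-\Hh$ is $C^2$ across the diagonal. For any differential operator $D$ of order at most $2$,
\[
\fp_{s=0}\,\Tr(DA^{-1-s})=\int_M\tr D_x(G-\Hh)(x,x)\,dx\ ,
\]
and the integrand is a globally defined density.
\end{lem}

\begin{proof}
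Let $\chi(\xi)$ vanish near $0$ and equal $1$ near infinity. The kernel of $A^{-1-s}$ differs from that of ${\rm OP}(\sum_{j\leq n}\chi\sigma_j)$ by a $C^2$ function which is holomorphic for $\re s>-\frac12$. The distributions $(1-\chi)\sigma_j$ have compact support in $\xi$ and are meromorphic in $s$. Hence the difference $W_s$ between the kernel of $A^{-1-s}$ and the sum in \eqref{e:H} is meromorphic on $\re s>-\frac12$ with values in $C^2$.

For large generic $s$, the sum in \eqref{e:H} vanishes on the diagonal together with its first two derivatives. So $D_xW_s(x,x)$ is the meromorphic continuation of the diagonal kernel of $DA^{-1-s}$. Off the diagonal the kernel of $A^{-1-s}$ is entire, so the finite part of $W_s$ at $s=0$ is $G-\Hh$.
\end{proof}

Two further standard facts will be used. The first concerns the kernel of a classical $\pdo$ of integer order, on $M$ or on $\Sigma$. Along a ray $y=x-rz$ in a chart it has an expansion
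\begin{equation}\label{e:ray}
\sum_{j=1}^{j_0}c_j\,r^{-j}-c'\log r+c_0+o(1)\qquad(r\to0+)\ .
\end{equation}
The coefficients are smooth in $x$ and in any parameters on which the operator depends smoothly, and $\tr c'\,dx$ is the residue density. This follows by Fourier transformation of the homogeneous terms of the symbol.

The second concerns a smooth family $B(t)$ of first order $\pdo$s on $\Sigma$ with scalar principal symbol $b$, where $\im b\geq0$. By the sharp G\aa rding inequality, $D_tu=Bu$ has an evolution operator $U(t,s)$, $t\geq s$, which is bounded on every Sobolev space (\cite{Ho}, \S23.1). By the equation and Duhamel's formula, each derivative of $U$ in $t$, $s$ and any parameters is bounded with a finite loss of regularity. If $\im b>0$ on a subinterval of $[s,t]$ of positive length, then $U(t,s)$ and all these derivatives are smoothing. Indeed, the energy inequality gains half a derivative on each piece of that subinterval. If $\im b\leq0$ the same statements hold for $t\leq s$.

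\section{Proofs}

\noindent{\bf Proof of Theorem~\ref{t:mult}}

\begin{proof}
For fixed local choices, smoothness in uniform families and agreement with \eqref{e:scott} follow from Lemma~\ref{l:bv}. Admissible operators form a semigroup because $T_\e$ is multiplicative up to $O(\e^{J+1})$.

Suppose first that $P$ is elliptic and that $p$ has a continuous logarithm. Integrating the resolvent symbol against $\log\lambda$ on a small circle around $p(x,\xi)$ defines a logarithmic $\pdo$, denoted $\log P$, modulo smoothing operators. Formula \eqref{e:scott} is its residue, which is independent of the local choices \cite{Ok}. Along a family of fixed order, put $R=(P-\lambda)^{-1}$. Since $p$ is scalar, we have the asymptotic expansion
\[
\dot R=-R\dot PR\sim-\sum_{k\geq0}(-1)^k\,{\rm ad}_P^k(\dot P)\,R^{k+2}\ .
\]
Consequently
\[
\frac{d}{d\theta}\log P\sim\sum_{k\geq0}\frac{(-1)^k}{k+1}\,{\rm ad}_P^k(\dot P)\,P^{-k-1}\ .
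\]
The terms with $k\geq1$ are commutators with $P$, so
\begin{equation}\label{e:jacobi}
\frac{d}{d\theta}\log\dres P=\res(\dot PP^{-1})\ .
\end{equation}
The difference of the two sides of \eqref{e:mult} is therefore constant under deformation. Using their logarithms, deform $p$ and $p'$ to powers of $|\xi|$. The difference then vanishes by \cite{Sc}.

For a general admissible $P$, choose a smooth family $P_s$ with $P_0=P$ and principal symbol $T_sp$. We have
\[
T_\e T_sp=T_{\e+s}\,p+O((\e+s)^{J+1})\ .
\]
So for small $s\geq0$ the family is uniformly $v$-elliptic, and for $s>0$ it is of the kind just treated. The same holds for $P'_s$ and $P_sP'_s$. Letting $s\to0$ gives both independence of choices and \eqref{e:mult}.
\end{proof}

In the remaining proofs we fix an operator $\Delta$ of Laplace type and regularize a weakly accretive $P$ by
\begin{equation}\label{e:reg}
P_\e=(\mu+\e)^{-1}(\mu P+\e\Delta),\qquad \mu_\e=\mu+\e\ .
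\end{equation}
This is accretive for $\e>0$.

\medskip

\noindent{\bf Proof of Proposition~\ref{p:hadamard}}

\begin{proof}
For real positive $\gamma,\mu$, formula \eqref{e:hadamard} is \eqref{e:zeta0} combined with the heat expansion \cite{Gi}.

For accretive $P$, write $\mu P=L'+iL''$ and $\mu=\mu'+i\mu''$, where $\mu',\mu''$ and the principal symbols of $L',L''$ are real. The operator $(\mu'+z\mu'')^{-1}(L'+zL'')$ is accretive for $z$ near the segment $[0,i]$. Both sides of \eqref{e:hadamard} are holomorphic there, and they agree for small real $z$. So they agree at $z=i$.

In general $\im(i\gamma)\geq0$, and $d\gamma\neq0$ at the zeros of $\gamma$ by nondegeneracy. By the first example of Section~1, the symbols of \eqref{e:reg} are uniformly $v$-elliptic and $P$ is admissible. Now let $\e\to0$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:wick}}

\medskip

The idea is that the Green's function is not a $\pdo$ in the limit, but its restriction to equal times is one. By Lemma~\ref{l:split} this restriction suffices to compute the variation of the determinant.

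Let $P_\theta$ be a smooth causal family and consider $P_{\theta,\e}$ for $0\leq\e\leq1$. All constructions below are smooth in $(\theta,\e)$ {\em up to $\e=0$}, and we suppress the parameters. Call a family of operators {\em regular} if it and its transpose act on smooth sections, smoothly in the parameters. The product, in either order, of a regular family and a smooth family of smoothing operators is again a smooth family of smoothing operators.

On $C$, trivialize $E$ in the $t$ direction and write
\[
P=a\,(D_t^2+A_1D_t+A_2)\ ,
\]
where $a=p(dt)$ and $A_j(t)$ is a differential operator of order $j$ on $\Sigma$. For $\e>0$ the polynomial $p(\cdot,\xi)$ has one root $b_+$ in the upper half-plane and one root $b_-$ in the lower half-plane; to see this, deform $\gamma$ linearly to $\re\gamma$. By Definition~\ref{d:causal} the roots are still distinct at $\e=0$. They therefore extend smoothly, with
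\[
\im b_+\geq0\geq\im b_-\ ,\qquad b_+\neq b_-\ ,\qquad b_+(-\xi)=-b_-(\xi)\ .
\]
There are $\pdo$s $B_\pm(t)$ with principal symbols $b_\pm$, unique modulo smoothing operators, such that
\begin{equation}\label{e:riccati}
B_\pm^2+A_1B_\pm+A_2+(D_tB_\pm)\quad\text{is smoothing.}
\end{equation}
Indeed, each successive term of the symbol is found by dividing by $b_\pm-b_\mp$. Let $W(t)$ be a parametrix for $B_+-B_-$. Let $U_\pm(t,s)$, $\pm(t-s)\geq0$, be the evolution operators of $B_\pm$.

\begin{lem}\label{l:parametrix}
There is a regular family $Q$ such that $PQ-I$ and $QP-I$ are smooth families of smoothing operators. Let $Q$ be any such family. Near the diagonal over $M\setminus C$ it is a smooth family of $\pdo$s. Near the diagonal over $C$ its operator-valued kernel for $t>s$ is
\begin{equation}\label{e:kernel}
i\,U_+(t,s)\,W(s)\,a(s)^{-1}\ ,
\end{equation}
up to a kernel which is smooth on $t\geq s$. Moreover, $P$ is Fredholm of index zero on $\Ci(E)$.
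\end{lem}

\begin{proof}
For $\pm(t-s)>0$ put
\[
Q_C(t,s)=i\,U_\pm(t,s)W(s)a(s)^{-1}+K_\pm(t,s)\ ,
\]
where the $K_\pm$ are smooth kernels chosen as follows. At $t=s$ we require
\[
K_\pm=0,\qquad D_tK_-=0,\qquad D_tK_+=i\big(I-(B_+-B_-)W\big)a^{-1}\ .
\]
Then $Q_C$ is continuous at $t=s$, and $D_tQ_C$ jumps there by $ia^{-1}$. By \eqref{e:riccati}, $PQ_C$ is thus the identity plus a kernel which is smooth on each of the closed half-spaces $\pm(t-s)\geq0$. The condition that this kernel vanish to infinite order at $t=s$ determines the higher Taylor coefficients of $K_\pm$ recursively, as smoothing operators on $\Sigma$. Borel's lemma supplies $K_\pm$ with these coefficients. Then $PQ_C-I$ has a smooth kernel on $C\times C$.

Choose a compact interval $I_0\subset I$ such that $\re\gamma>0$ off $I_0\times\Sigma$ for all values of the parameters. Let $Q_0$ be an elliptic parametrix on the complement of $I_0\times\Sigma$. Take $\phi,\psi\in\Ci_c(I)$ with $\phi=1$ near $I_0$ and $\psi=1$ near the support of $\phi$. Take $\psi_0$ supported off $I_0\times\Sigma$ and equal to $1$ near the support of $1-\phi$. Set
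\[
Q=\psi Q_C\phi+\psi_0Q_0(1-\phi)\ .
\]
This family is regular, by the bounds on $U_\pm$. In $[P,\psi]Q_C\phi$ the evolution crosses an interval on which $\pm\im b_\pm>0$, so this term is smoothing. Hence $PQ-I$ is smoothing.

The transpose of $P$ has the same principal symbol. Applying the construction to it gives a regular left parametrix. A regular left parametrix and a regular right parametrix differ by a smoothing family. So $Q$ is two-sided, and is unique modulo smoothing families. Since $I_0$ can be enlarged to contain any given $t$, the description of the kernel follows.

It follows that $P$ is Fredholm, with index $\Tr(I-QP)-\Tr(I-PQ)$. This is continuous in $\e$. It vanishes for $\e>0$, since an accretive operator can be deformed elliptically to $\Delta$.
\end{proof}

\begin{proof}[Proof of the theorem]
Fix $\theta_0$. Choose a finite rank smoothing operator $K$ such that $P_{\theta_0}+K$ is bijective, taking $K=0$ if possible. The inverse is $Q_{\theta_0,0}+K'$ with $K'$ smoothing. Near $(\theta_0,0)$ the operator $(P+K)(Q+K')$ differs from $I$ by a small smoothing operator. So $P+K$ is surjective there, hence bijective, and $G=(P+K)^{-1}$ differs from $Q$ by a smooth family of smoothing operators.

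Let a dot denote differentiation in $\e$ or in a component of $\theta$. For $\e>0$, \eqref{e:forman} and Lemma~\ref{l:split} give
\begin{equation}\label{e:density}
\big(\log\dz(P+K)\big)^{\textstyle\cdot}=\int_M\tr\dot P_x(G-\Hh)(x,x)\,dx\ .
\end{equation}
We claim that the integrand extends smoothly to $\e=0$. For $\e>0$ the kernel $\dot P_x(G-\Hh)$ is continuous. So we may evaluate it on the diagonal as a limit along any ray $y=x-rz$. Over $C$ use product charts, and take $z$ tangent to $\Sigma$. Near $M\setminus C$ take any $z\neq0$. In both cases $g_x(z)\neq0$ up to $\e=0$.

By \eqref{e:riesz} and \eqref{e:H}, the restriction of $\dot P_x\Hh$ to the ray is a finite sum of terms $c\,r^j$ and $c\,r^j\log r$ with $j\in\mathbb Z$. The coefficients are smooth up to $\e=0$, because $\mu$, $\det\gamma$ and $g_x(z)$ do not vanish.

Near $M\setminus C$, the operator $\dot PG$ is a smooth family of $\pdo$s. Over $C$ write
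\[
\dot P=(\dot a/a)P+a\,(\dot A_1D_t+\dot A_2)\ .
\]
Since $PG-I$ is smoothing, the first term contributes a smooth kernel off the diagonal, which extends smoothly across it. For the second, apply \eqref{e:kernel} and let $t\downarrow s$. We find that at equal times, and at distinct points of $\Sigma$, the kernel of $\dot PG$ is the kernel of
\begin{equation}\label{e:Y}
Y(t)=i\,a\,(\dot A_1B_++\dot A_2)\,W\,a^{-1}+\text{smoothing}\ .
\end{equation}
This is a family of classical $\pdo$s on $\Sigma$ which is smooth up to $\e=0$. In both regions, then, $\dot PG$ has an expansion \eqref{e:ray} along the ray, with coefficients smooth up to $\e=0$.

The integrand in \eqref{e:density} is the difference of the constant terms of these two expansions, which proves the claim. The singular terms cancel for $\e>0$, and hence also for $\e=0$. So the limit in \eqref{e:variation} exists.

Integrating \eqref{e:density} in $\e$ from a fixed positive value shows that $\dz(P_{\theta,\e}+K)$ extends smoothly, and without zeros, to $\e=0$. By \eqref{e:finite}, $\dz P_{\theta,\e}$ also extends smoothly. We may therefore define
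\[
\dz P=\lim_{\e\to0+}\dz P_\e
\]
for every causal $P$. This agrees with the usual determinant on accretive operators, and it is smooth along smooth families. Since $P=(I-KG)(P+K)$, formula \eqref{e:finite} shows that it vanishes exactly when $P$ is not bijective. Formula \eqref{e:variation} is the limit of \eqref{e:density} with $K=0$.

It remains to prove continuity. Let $P_j\to P$ through causal operators. Any subsequence has a further subsequence which converges faster than every power of its index, in each $\Ci$ seminorm, and which lies in a convex set of causal pairs containing $(\mu P,\mu)$. Join its successive terms by segments, parametrized on the intervals $[\frac1{j+1},\frac1j]$ with all derivatives vanishing at the endpoints. This gives a smooth causal family on $[0,1]$ with value $P$ at $0$. So the determinants converge to $\dz P$ along this subsequence, and hence along the original sequence. Uniqueness follows from density.
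\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:unitary}}

\begin{proof}
For $u\in\Lambda_\mp$, Green's formula and (a) give
\[
\pm q(u)=\int_{M_\mp}(\re\gamma)(du,d\bar u)+\re(\mu V)\,|u|^2\ .
\]
By (b), if the right side is zero then $u=0$ on the cap. Its Cauchy data then vanish, so $u=0$ on the slab. Thus $q$ is positive on $\Lambda_-$ and negative on $\Lambda_+$. The same argument on $M$ shows that $P$ is injective. It is therefore bijective, and $\dz P\neq0$.

Since $\gamma$ is imaginary on the slab, $q(\bar u)=-q(u)$. Moreover $q(u)=\frac12\Omega(\bar u,u)$, where
\[
\Omega(u,w)=\int_{\{t\}\times\Sigma}u\,\gamma(dt,dw)-w\,\gamma(dt,du)\ .
\]
By Green's formula, $\Omega$ vanishes on $\Lambda_-$ and on $\Lambda_+$.

Let $G_{\rm ret}$ and $G_{\rm adv}$ be the retarded and advanced inverses of $P$ on the slab, and put $G_c=G_{\rm ret}-G_{\rm adv}$. These operators are real. Let $\chi(t)$ equal $0$ near $t=0$ and $1$ near $t=1$. Every $u\in\Ss$ is $G_cf$ with $f=[P,\chi]u$. For $f$ supported in the open slab, $Gf-G_{\rm ret}f$ lies in $\Lambda_-$ and $Gf-G_{\rm adv}f$ lies in $\Lambda_+$. Hence $\Ss=\Lambda_-\oplus\Lambda_+$, and the projection $\Pi$ onto $\Lambda_-$ along $\Lambda_+$ satisfies
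\begin{equation}\label{e:GPi}
G=G_{\rm ret}-\Pi\,G_c\ .
\end{equation}
Identify $\Ss$ with the space of Cauchy data $(u,D_tu)$ at $t=0$. Then \eqref{e:GPi} shows that $\Pi$ is regular. Let $\ol\Pi u=\ol{\Pi\bar u}$, and put
\[
\rho=\Pi+\ol\Pi-I\ .
\]

We first show that $\rho$ is smoothing. Let $u\in\Ss$ have Cauchy data $(\varphi,B_+\varphi)$, and write $\equiv$ for equality up to a smoothing operator applied to $\varphi$. By \eqref{e:riccati}, $u\equiv U_+(t,0)\varphi$ on the slab. The right side continues to $t>1$, where it is a smoothing operator applied to $\varphi$. Cut it off there and multiply by $\chi$. This gives a function $w$ on $M$ with $Pw\equiv[P,\chi]u$. By \eqref{e:GPi},
\[
\Pi u=\chi u-G[P,\chi]u\equiv\chi u-w\equiv0\ .
\]
For Cauchy data $(\varphi,B_-\varphi)$ we use instead $(\chi-1)U_-(t,0)\varphi$, cut off in $t<0$. This is defined on the slab because $b_-$ is real there. We obtain $\Pi u\equiv u$.

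Since $P$ is real on the slab, $-\ol{B_+}$ solves \eqref{e:riccati} there, with principal symbol $b_-$. So it equals $B_-$ modulo smoothing operators, and complex conjugation interchanges the two kinds of Cauchy data. Hence $\rho u\equiv0$ for both kinds. Modulo smoothing operators, arbitrary data $(u_0,u_1)$ are the sum of data of the two kinds, with $\varphi_+=W(u_1-B_-u_0)$ and $\varphi_-=u_0-\varphi_+$. Thus $\rho$ is smoothing.

We now use the identities, valid for any two projections,
\begin{equation}\label{e:two}
(\Pi-\ol\Pi)^2=I-\rho^2,\qquad \Pi\ol\Pi+\ol\Pi\Pi=\rho^2+\rho,\qquad \rho^2\Pi=\Pi\rho^2=\Pi\ol\Pi\Pi\ ,
\end{equation}
together with the conjugate of the last. By the signs of $q$, we have $\Lambda_\pm\cap\ol{\Lambda_\pm}=0$. So $\Pi-\ol\Pi$ is injective. Then $I-\rho^2$ is injective, and hence invertible. Therefore $\Pi-\ol\Pi$ is surjective and $\Ss=\Lambda_-\oplus\ol{\Lambda_-}$. Being a complement to $\Lambda_-$, the space $\Lambda_+$ is a graph as in \eqref{e:Z}. In this decomposition
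\[
\rho=-\begin{pmatrix}0&Z\\ \ol Z&0\end{pmatrix}\ ,
\]
so $Z$ is smoothing. The vanishing of $\Omega$ on $\Lambda_\pm$ gives $\ol Z=Z^*$. The negativity of $q$ on $\Lambda_+$ shows that the eigenvalues of $ZZ^*$ are less than $1$. Hence
\begin{equation}\label{e:rhoZ}
\dF(I-\rho^2)=\dF(I-ZZ^*)^2\ ,\qquad \dF(I-ZZ^*)>0\ .
\end{equation}

Two operators related as in the theorem are joined by a smooth family satisfying (a) and (b): interpolate $N$, $\beta$, $h$ and $V$ linearly on the slab. Then $\dot P$ is real and supported in the open slab. Put
\[
X=G_c\dot P:\ \Ss\to\Ss\ .
\]
We compute the variation of each factor of \eqref{e:unitary} in terms of $X$.

For the zeta determinant we use \eqref{e:variation}. On the slab the $c_{k\nu}$ are real for real $s$, and $\sqrt g$ is imaginary. For spacelike $z$ we have $\arg g_x(z)=\frac\pi2-\frac\pi2=0$. Hence $\dot P_x\Hh$ is purely imaginary at nearby distinct points of a time slice. By \eqref{e:GPi},
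\[
G+\ol G=G_{\rm ret}+G_{\rm adv}-\rho\,G_c\ .
\]
By finite propagation speed, the kernels of $G_{\rm ret}$ and $G_{\rm adv}$ vanish near any pair of distinct points of a time slice. The kernel of $\rho\,G_c$ is smooth. Taking real parts in \eqref{e:variation} therefore gives
\begin{equation}\label{e:first}
\frac{d}{d\theta}\log|\dz P|^2=-\Tr(\dot P\rho\,G_c)=-\Tr(\rho X)\ .
\end{equation}

For the Fredholm determinant, observe that $\Lambda_-$ is constant as a space of Cauchy data at $t=0$. A solution $u$ held fixed near $t=1$ has variation $-G_{\rm adv}\dot Pu$, which equals $Xu$ near $t=0$. So $\Lambda_+$ moves by $X$, and
\[
\dot\Pi=-\Pi X(I-\Pi)\ .
\]
As $X$ is real, the same formula holds with $\ol\Pi$ in place of $\Pi$. Since $\rho\Pi=\ol\Pi\Pi$, the identities \eqref{e:two} give
\[
(I-\Pi)\rho\Pi+(I-\ol\Pi)\rho\ol\Pi=\rho^2+\rho-\rho^2(\Pi+\ol\Pi)=\rho\,(I-\rho^2)\ .
\]
Now $\rho$ is smoothing, and $\rho^2$ commutes with both projections. By cyclicity of the trace,
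\begin{equation}\label{e:second}
\frac{d}{d\theta}\log\dF(I-\rho^2)=-2\Tr\big((I-\rho^2)^{-1}\rho\dot\rho\big)=2\Tr(\rho X)\ .
\end{equation}
By \eqref{e:rhoZ}, \eqref{e:first} and \eqref{e:second}, the product \eqref{e:unitary} is constant.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:evolution}}

\begin{proof}
Both sides of \eqref{e:evolution} are continuous under the regularization \eqref{e:reg}, so we may assume that the family is accretive. By \eqref{e:jacobi}, the derivative of $\log\dres P$ is $\res(\dot PQ)$. The residue density is the coefficient of $-\log r$ in \eqref{e:ray} along any ray. Taking the ray tangent to $\Sigma$ and using \eqref{e:Y}, we get
\[
\frac{d}{d\theta}\log\dres P=i\int_I\res\big((\dot A_1B_++\dot A_2)W\big)\,dt\ .
\]
We now work modulo smoothing operators on $\Sigma$. Differentiating \eqref{e:riccati} in $\theta$ gives
\[
\dot A_1B_++\dot A_2=-(B_++A_1)\dot B_+-\dot B_+B_+-D_t\dot B_+\ .
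\]
Subtracting the two equations \eqref{e:riccati} and multiplying by $W$ on both sides gives
\[
D_tW=W(B_++A_1)+B_-W\ .
\]
Since $\res$ is a trace, it follows that
\begin{align*}
-\res\big((\dot A_1B_++\dot A_2)W\big)
&=D_t\res(\dot B_+W)+\res\big(\dot B_+(B_+-B_-)W\big)\\
&=D_t\res(\dot B_+W)+\res\dot B_+\ .
\end{align*}
The symbol of $\dot B_+$ has compact support in $t$, so the first term integrates to zero. Integrating in $\theta$ gives \eqref{e:evolution}.
\end{proof}

\noindent{\bf Proof of Corollary~\ref{c:transparent}}

\begin{proof}
Embed the slab in a causal metric on $S^1\times\Sigma$. For the conformal coupling, $a_2(P)-a_2(P')$ is $\frac12V^2$ plus a divergence \cite{Gi}. So Proposition~\ref{p:hadamard} and Theorem~\ref{t:evolution} give
\[
\int_0^1\res(B_+-B_+')\,dt=\frac1{16\pi^2}\int V^2\,d{\rm vol}_g\ .
\]
Put $S(t)=U'_+(t,0)^{-1}U_+(t,0)$. Then
\[
(\partial_tS)\,S^{-1}=i\,U_+'(t,0)^{-1}(B_+-B_+')\,U_+'(t,0)\ .
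\]
By \eqref{e:riccati} and Egorov's theorem, the right side is a $\pdo$ of order $-1$. Hence so is $S(t)-I$. Conjugation by $U'_+$ preserves the residue, since its derivative is a commutator. The formula for $\log\dres S$ now follows from \eqref{e:jacobi} on $\Sigma$. If $S-I$ has order less than $-3$, then $\log\dres S=0$ by \eqref{e:scott}, and so $V=0$.
\end{proof}

\begin{thebibliography}{DaWr2}

\bibitem[Be]{Be} F. A. Berezin, {\em The Method of Second Quantization}, Academic Press, 1966.

\bibitem[CaRa]{CR} P. Candelas and D. J. Raine, {\em Feynman propagator in curved space-time}, Phys. Rev. D {\bf 15} (1977).

\bibitem[DaWr1]{DaW1} N. V. Dang and M. Wrochna, {\em Complex powers of the wave operator and the spectral action on Lorentzian scattering spaces}, J. Eur. Math. Soc. {\bf 27} (2025).

\bibitem[DaWr2]{DaW2} N. V. Dang and M. Wrochna, {\em Dynamical residues of Lorentzian spectral zeta functions}, J. \'Ec. polytech. Math. {\bf 9} (2022).

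\bibitem[DeW]{DW} B. S. DeWitt, {\em Quantum field theory in curved spacetime}, Phys. Rep. {\bf 19} (1975).

\bibitem[Fo]{Fo} R. Forman, {\em Functional determinants and geometry}, Invent. Math. {\bf 88} (1987).

\bibitem[Gi]{Gi} P. Gilkey, {\em Invariance Theory, the Heat Equation and the Atiyah--Singer Index Theorem}, 2nd edition, CRC Press, 1995.

\bibitem[H\"o]{Ho} L. H\"ormander, {\em The Analysis of Linear Partial Differential Operators I, III}, Springer, 1983, 1985.

\bibitem[KaKa]{KK} M. Kashiwara and T. Kawai, {\em Micro-hyperbolic pseudo-differential operators I}, J. Math. Soc. Japan {\bf 27} (1975).

\bibitem[KoSe]{KS} M. Kontsevich and G. Segal, {\em Wick rotation and the positivity of energy in quantum field theory}, Q. J. Math. {\bf 72} (2021).

\bibitem[KoVi]{KV} M. Kontsevich and S. Vishik, {\em Determinants of elliptic pseudo-differential operators}, arXiv: hep-th/9404046.

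\bibitem[Mo]{Mo} V. Moretti, {\em Local $\zeta$-function techniques vs.\ point-splitting procedure: a few rigorous results}, Comm. Math. Phys. {\bf 201} (1999).

\bibitem[Ok]{Ok} K. Okikiolu, {\em The multiplicative anomaly for determinants of elliptic operators}, Duke Math. J. {\bf 79} (1995).

\bibitem[Sc]{Sc} S. Scott, {\em The residue determinant}, Comm. Partial Differential Equations {\bf 30} (2005), arXiv: math/0406268.

\bibitem[Se]{Se} R. T. Seeley, {\em Complex powers of an elliptic operator}, Proc. Symp. Pure Math. X, AMS, 1967.

\bibitem[Wa]{Wa} R. M. Wald, {\em Existence of the S-matrix in quantum field theory in curved space-time}, Ann. Physics {\bf 118} (1979).

\end{thebibliography}
\end{document}
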